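\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\tl}{\vartriangleleft}
\newcommand{\rca}{\mathsf{RCA}}
\newcommand{\aca}{\mathsf{ACA}}
\newcommand{\good}{\mathsf{G}}

\title[Higman's lemma for better quasi orders: a direct reversal]{A direct proof that Higman's lemma\\ is stronger for better quasi orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freund has derived the infinite Ramsey theorem for all exponents, over $\mathsf{RCA}_0$, from the assumption that there is no bad array $[\mathbb N]^{n+1}\to\mathbb N^n\times X$ with $n\in\mathbb N$ and $X$ well ordered. We give a short proof that needs neither ordinal notations nor the theorem of Marcone and Montalb\'an on iterated exponentiation. The iterated Turing jumps of a set are obtained directly, as unions of finite strings.
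\end{abstract}

\maketitle

\section{Introduction}

For a quasi order $Q$, write $Q^{<\omega}$ for the set of finite sequences in~$Q$, where $\sigma\leq\tau$ means that $\sigma$ lies componentwise below some subsequence of~$\tau$. By Higman's lemma~\cite{higman}, this is a well quasi order if $Q$ is one. The generalized Higman lemma makes the same assertion about the better quasi orders of C.~Nash-Williams~\cite{nash-williams}.

In terms of reverse mathematics, Higman's lemma is equivalent to arithmetical comprehension ($\aca_0$) over $\rca_0$ (see~\cite[Theorem~X.3.22]{simpson}). A.~Freund~\cite{freund-higman} has shown that the generalized lemma is stronger. He proved that the infinite Ramsey theorem for all exponents follows once the statement
\begin{equation}\tag{$\good_n$}
\text{for each well order $X$, every map $[\mathbb N]^{n+1}\to\mathbb N^n\times X$ is good}
\end{equation}
holds for all~$n$. By using barriers beyond the sets $[\mathbb N]^{n+1}$, he later raised the lower bound for the generalized lemma to $\aca_0^+$~\cite{freund-three}. F.~Pakhomov and G.~Sold\`a~\cite{pakhomov-solda} have given a proof of that lemma in $\mathsf{ATR}_0$.

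The route from $\forall n\,\good_n$ to the finite Turing jumps in~\cite{freund-higman} has two stages. Extending an argument of A.~Marcone~\cite{marcone}, Freund shows that the towers of exponentials $\omega^X_n$ over a well order~$X$ are well founded. He then invokes a theorem of Marcone and A.~Montalb\'an~\cite{marcone-montalban}, which produces the jumps. Most of the work lies in this second stage, where the jump is redefined, lifted to an operator on trees, and matched with exponentiation through $n$ iterations.

We replace both stages by one argument of about the size of the first. Its idea is to give separate tasks to the two factors of $\mathbb N^n\times X$. The factor $X$ only serves to find an infinite path along which a given map $[\mathbb N]^{n+1}\to\mathbb N^n$ does not decrease. The factor $\mathbb N^n$ records how far neighbouring approximations to the first $n$ jumps agree. If these lengths of agreement never decrease, then no digit on which there is agreement is ever revised, and so all $n$ jumps can be read off at once. Section~\ref{sect:jumps} contains the whole proof. Freund's theorem on $\omega^X_n$ plays no role in it, but has additional content for a fixed order~$X$. In Section~\ref{sect:wf} we therefore prove this theorem as well, under a weaker hypothesis. There the recursion is Freund's, and our contribution is a change of convention that removes his preparatory steps.

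Several ingredients of Section~\ref{sect:jumps} have a history. Lemma~\ref{lem:aca} is essentially due to Marcone~\cite{marcone}, and we prove it with the familiar order of true and false stages (see~\cite[Lemma~4.2]{marcone-shore} and compare~\cite{hirst}). Kleene--Brouwer orders and jumps of finite strings are also used in~\cite{marcone-montalban}. Recursion from $s$ and $t$ to $s\cup t$ is a standard device for arrays, as in~\cite{freund-higman,marcone}, and cutting an approximation at its first change resembles the `hat trick' of computability theory. The conclusion of Lemma~\ref{lem:path} is an infinite form of H.~Friedman's adjacent Ramsey theorem (see~\cite{friedman-pelupessy}). Friedman has also considered infinite statements about consecutive blocks~\cite{friedman-blocks}, and we claim no priority for the fact that statements of this kind are strong.

\section{Turing jumps via better quasi orders}\label{sect:jumps}

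We say that the $n$-th jump of $A\subseteq\mathbb N$ exists if there is a sequence of sets $(A_k)_{k\leq n}$ such that $A_0=A$ and $A_{k+1}$ is the Turing jump $A_k'$ for each~$k<n$. Our proof of Theorem~\ref{thm:main} relies on three standard facts:
\begin{enumerate}[label=(\roman*)]
\item over $\rca_0$, arithmetical comprehension holds if each injection $\mathbb N\to\mathbb N$ has a range~\cite[Lemma~III.1.3]{simpson};
\item in $\aca_0$, a tree without infinite paths is well ordered by its Kleene--Brouwer order, in which proper extensions are smaller~\cite[Lemma~V.1.3]{simpson};
\item over $\rca_0$, the infinite Ramsey theorem for all exponents holds if the $n$-th jump of $A$ exists for all $n$ and~$A$ (see~\cite{jockusch,mcaloon}).
\end{enumerate}
The last of these, which is also used in~\cite{freund-higman}, comes from the usual proof of Ramsey's theorem.

The elements of $[\mathbb N]^{n+1}$ are the tuples $\langle x_0,\ldots,x_n\rangle$ with $x_0<\ldots<x_n$. Whenever $x_0<\ldots<x_{n+1}$, the tuples $s=\langle x_0,\ldots,x_n\rangle$ and $t=\langle x_1,\ldots,x_{n+1}\rangle$ are said to satisfy $s\tl t$, and $s\cup t$ stands for $\langle x_0,\ldots,x_{n+1}\rangle$. A map $f$ from $[\mathbb N]^{n+1}$ to a quasi order is \emph{good} if $f(s)\leq f(t)$ for some $s\tl t$, and \emph{bad} if not. All such maps into a better quasi order are good, as part of the definition (see~\cite{marcone}). Products carry the componentwise order. We begin by securing arithmetical comprehension.

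\begin{lemma}[$\rca_0$]\label{lem:aca}
The statement $\good_1$ implies arithmetical comprehension.
\end{lemma}
\begin{proof}
Let $h:\mathbb N\to\mathbb N$ be injective. Consider the infinite word $w_m$ with digit~$2$ in position $h(m)$, digit~$1$ in positions $h(0),\ldots,h(m-1)$, and digit~$0$ elsewhere. For $m<k$, the words $w_m$ and $w_k$ differ exactly in positions $h(m),\ldots,h(k)$, and $w_m$ has the larger digit only in position~$h(m)$. Comparing the words lexicographically thus gives a linear order $X$ on $\mathbb N$ such that, for $m<k$,
\begin{equation}\label{eq:order}
m>_X k\quad\Leftrightarrow\quad h(m)<h(p)\text{ for all $p$ with }m<p\leq k.
\end{equation}
For $x<y$, let $g(x,y)$ be the point of $[x,y)$ at which $h$ is least. If $x<y<z$ and $h(g(x,y))\leq h(g(y,z))$, then $g(x,y)$ minimizes $h$ on all of $[x,z)$, so that (\ref{eq:order}) gives $g(x,y)>_X g(y,z)$. Hence $\langle h\circ g,g\rangle:[\mathbb N]^2\to\mathbb N\times X$ is bad, and $\good_1$ provides an infinite sequence $m_0>_X m_1>_X\ldots$.

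Any $p>m_i$ satisfies $h(p)>h(m_i)$, by (\ref{eq:order}) for $m_i$ and some $m_j\geq p$ with $j>i$. To decide whether $e$ is a value of~$h$, it therefore suffices to search for an $i$ with $h(m_i)\geq e$ and to inspect $h(0),\ldots,h(m_i)$. We conclude by~(i).
\end{proof}

The next lemma is our only other use of well orders.

\begin{lemma}[$\aca_0$]\label{lem:path}
Assume $\good_n$. For each $f:[\mathbb N]^{n+1}\to\mathbb N^n$ there is an infinite sequence $x_0<x_1<\ldots$ with $f(x_i,\ldots,x_{i+n})\leq f(x_{i+1},\ldots,x_{i+n+1})$ for all~$i$.
\end{lemma}
\begin{proof}
Let $T$ be the tree of finite chains $s^0\tl\ldots\tl s^{m-1}$ in $[\mathbb N]^{n+1}$ that satisfy $f(s^0)\leq\ldots\leq f(s^{m-1})$. An infinite path through $T$ yields the required sequence, with $x_i$ the first entry of~$s^i$. If there is none, then the Kleene--Brouwer order $X$ on $T$ is a well order, by~(ii).

Given $s\in[\mathbb N]^{n+1}$, the chains in $T$ that end in $s$ form a finite set, which contains~$\langle s\rangle$. Let $g(s)$ be its $X$-least element. If $s\tl t$ and $f(s)\leq f(t)$, then appending $t$ to $g(s)$ gives a chain $g(s)^\frown t\in T$, and so
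\begin{equation*}
g(t)\leq_X g(s)^\frown t<_X g(s).
\end{equation*}
Thus $\langle f,g\rangle:[\mathbb N]^{n+1}\to\mathbb N^n\times X$ is bad, which contradicts~$\good_n$.
\end{proof}

For binary strings $\sigma$ and $\tau$, we denote the length of $\sigma$ by $l(\sigma)$, the initial segment relation by $\sigma\sqsubseteq\tau$, and the longest common initial segment by $\sigma\wedge\tau$. Let $\sigma'$ be the binary string of length $l(\sigma)$ with $\sigma'(e)=1$ precisely if the $e$-th machine with oracle~$\sigma$ halts on input $e$ within $l(\sigma)$ steps, all queries being below~$l(\sigma)$. Write $B[x]$ for the first $x$ digits of the characteristic function of a set~$B$. In $\aca_0$ we have, for all $B$ and~$m$,
\begin{equation}\label{eq:limit}
B'[m]\sqsubseteq B[x]'\quad\text{for all sufficiently large $x$}.
\end{equation}
Indeed, every digit $1$ in $B[x]'$ is correct, and the finitely many halting computations with $e<m$ are seen once $x$ is large.

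\begin{definition}\label{def:approx}
Given a set $A$, we extend the notation $A[x]$ from numbers to non-empty increasing tuples by the recursion
\begin{equation*}
A[s\cup t]:=A[s]'\wedge A[t]'.
\end{equation*}
\end{definition}

The map $s\mapsto A[s]$ is primitive recursive in~$A$. The following is the core of the proof.

\begin{proposition}[$\aca_0$]\label{prop:jumps}
Let $x_0<x_1<\ldots$ and put $\sigma^k_i:=A[x_i,\ldots,x_{i+k}]$. If $l(\sigma^k_i)\leq l(\sigma^k_{i+1})$ holds for all $i$ and $1\leq k\leq n$, then the $n$-th jump of $A$ exists.
\end{proposition}
\begin{proof}
For $1\leq k\leq n$, both $\sigma^k_i$ and $\sigma^k_{i+1}$ are initial segments of $(\sigma^{k-1}_{i+1})'$. So the assumption on lengths gives $\sigma^k_i\sqsubseteq\sigma^k_{i+1}$, which is true for $k=0$ as well. A single application of arithmetical comprehension yields the sequence of sets
\begin{equation*}
A_k:=\{e\,|\,e<l(\sigma^k_i)\text{ and }\sigma^k_i(e)=1\text{ for some }i\}\qquad(k\leq n),
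\end{equation*}
and each $\sigma^k_i$ is an initial segment of~$A_k$.

Clearly $A_0=A$, and $l(\sigma^0_i)=x_i$ tends to infinity with~$i$. Suppose that $k<n$ and that $l(\sigma^k_i)$ tends to infinity. Given any $m$, we learn from (\ref{eq:limit}) that
\begin{equation*}
A_k'[m]\sqsubseteq(\sigma^k_i)'\wedge(\sigma^k_{i+1})'=\sigma^{k+1}_i
\end{equation*}
holds for all large~$i$. Hence $l(\sigma^{k+1}_i)$ tends to infinity and $A_{k+1}=A_k'$. By arithmetical induction, this holds for all $k<n$.
\end{proof}

We can now derive Freund's result.

\begin{theorem}[$\rca_0$]\label{thm:main}
Assume that every map $[\mathbb N]^{n+1}\to\mathbb N^n\times X$ is good, for all $n\in\mathbb N$ and all well orders~$X$. Then all finite jumps of all sets exist, and the infinite Ramsey theorem holds for all exponents.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:aca} allows us to argue in $\aca_0$. Given $A$ and $n$, apply Lemma~\ref{lem:path} to
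\begin{equation*}
f(x_0,\ldots,x_n):=\big\langle l(A[x_0,x_1]),\,l(A[x_0,x_1,x_2]),\,\ldots,\,l(A[x_0,\ldots,x_n])\big\rangle.
\end{equation*}
The resulting sequence satisfies the hypothesis of Proposition~\ref{prop:jumps}. So the $n$-th jump of $A$ exists, and Ramsey's theorem follows by~(iii).
\end{proof}

The application to Higman's lemma is obtained as in~\cite{freund-higman}.

\begin{corollary}
The generalized Higman lemma implies the infinite Ramsey theorem for all exponents over $\rca_0$, and is thus unprovable in $\aca_0$. The same is true of the statement that $\mathbb N^n\times X$ is a better quasi order for all $n$ and all well orders~$X$.
\end{corollary}
\begin{proof}
The second statement entails $\forall n\,\good_n$, so that Theorem~\ref{thm:main} applies. To derive it from the generalized Higman lemma, let $X$ be a well order. The ordered sum $Y=\omega+X$ is a well order and hence a better quasi order, in $\rca_0$ (see~\cite[Lemma~3.1]{marcone}). Sequences of equal length are compared componentwise in $Y^{<\omega}$. Thus $\mathbb N^n\times X$ embeds into this better quasi order. Finally, $\aca_0$ does not prove Ramsey's theorem for all exponents (see~\cite{afshari-rathjen}).
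\end{proof}

\section{Well foundedness over a fixed order}\label{sect:wf}

It remains to recover~\cite[Theorem~6]{freund-higman}, which concerns the following orders. Note that entries are now numbered from~$1$.

\begin{definition}
Given a linear order $W$, let $\omega(W)$ consist of the weakly decreasing finite sequences $\alpha=\langle\alpha_1,\ldots,\alpha_{l(\alpha)}\rangle$ in~$W$. They are ordered lexicographically, with proper initial segments being smaller. Put $\omega^X_0:=X$ and $\omega^X_{m+1}:=\omega(\omega^X_m)$.
\end{definition}

As orders on nested sequences, the $\omega^X_m$ are primitive recursive in~$X$, uniformly in~$m$. Freund assumes that $X$ has the form $\omega+Y$, shows that each $\omega^X_m$ inherits this form, and uses it to shift the entries of sequences and pad them with zeros. All this becomes unnecessary if the index $0$ is reserved for pairs that fail to descend.

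\begin{theorem}[$\rca_0$]
Let $X$ be any non-empty linear order and $n\in\mathbb N$. If every map $[\mathbb N]^{n+1}\to\mathbb N^n\times X$ is good, then $\omega^Z_n$ is a well order for each linear order $Z$ that embeds into~$X$.
\end{theorem}
\begin{proof}
An embedding of $Z$ into $X$, applied to innermost entries, embeds $\omega^Z_n$ into~$\omega^X_n$. So we may take $Z=X$. Consider $\alpha,\beta\in\omega^X_{m+1}$. If $\alpha>\beta$, let $j(\alpha,\beta)$ be the least $i$ such that $\langle\alpha_1,\ldots,\alpha_i\rangle$ is not an initial segment of~$\beta$, and put $c(\alpha,\beta):=\alpha_i$. Otherwise, let $j(\alpha,\beta):=0$ and let $c(\alpha,\beta)$ be a fixed element of $\omega^X_m$ (the empty sequence if $m>0$). Then
\begin{equation}\label{eq:step}
\alpha>\beta\ \text{ and }\ j(\alpha,\beta)\leq j(\beta,\gamma)\quad\Rightarrow\quad c(\alpha,\beta)>c(\beta,\gamma).
\end{equation}
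Indeed, the indices $i=j(\alpha,\beta)$ and $i'=j(\beta,\gamma)$ satisfy $1\leq i\leq i'\leq l(\beta)$, so that $c(\alpha,\beta)=\alpha_i>\beta_i\geq\beta_{i'}=c(\beta,\gamma)$.

Suppose that $a(0)>a(1)>\ldots$ descends in $\omega^X_n$, and put $p(x):=\langle\rangle$. Extend these to maps $a:[\mathbb N]^{k+1}\to\omega^X_{n-k}$ and $p:[\mathbb N]^{k+1}\to\mathbb N^k$ for $k\leq n$ by the primitive recursion
\begin{equation*}
a(s\cup t):=c(a(s),a(t)),\qquad p(s\cup t):=p(s)^\frown j(a(s),a(t)).
\end{equation*}
We show by $\Pi^0_1$-induction on $k$ that $p(s)\leq p(t)$ implies $a(s)>a(t)$ for all $s\tl t$ in $[\mathbb N]^{k+1}$. The case $k=0$ is the assumption on~$a$. A related pair in $[\mathbb N]^{k+2}$ has the form $r\cup s\tl s\cup t$. If $p(r\cup s)\leq p(s\cup t)$, then the first $k$ coordinates give $a(r)>a(s)$ by the induction hypothesis, and the last gives $a(r\cup s)>a(s\cup t)$ by~(\ref{eq:step}). For $k=n$ we find that $\langle p,a\rangle:[\mathbb N]^{n+1}\to\mathbb N^n\times X$ is bad, a contradiction.
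\end{proof}

\begin{thebibliography}{99}

\bibitem{afshari-rathjen}
B.~Afshari and M.~Rathjen, \emph{Ordinal analysis and the infinite Ramsey theorem}, How the World Computes (CiE 2012), Lecture Notes in Computer Science, vol.~7318, Springer, 2012, pp.~1--10.

\bibitem{freund-higman}
A.~Freund, \emph{Higman's lemma is stronger for better quasi orders}, 2022, arXiv:2205.04336.

\bibitem{freund-three}
A.~Freund, \emph{On the logical strength of the better quasi order with three elements}, Transactions of the American Mathematical Society \textbf{376} (2023), 6709--6727.

\bibitem{friedman-blocks}
H.~Friedman, \emph{Trigonometric block theorems}, posting no.~381 to the FOM mailing list, 29~December 2009.

\bibitem{friedman-pelupessy}
H.~Friedman and F.~Pelupessy, \emph{Independence of Ramsey theorem variants using $\varepsilon_0$}, Proceedings of the American Mathematical Society \textbf{144} (2016), 853--860.

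\bibitem{higman}
G.~Higman, \emph{Ordering by divisibility in abstract algebras}, Proceedings of the London Mathematical Society (3) \textbf{2} (1952), 326--336.

\bibitem{hirst}
J.~Hirst, \emph{Reverse mathematics and ordinal exponentiation}, Annals of Pure and Applied Logic \textbf{66} (1994), 1--18.

\bibitem{jockusch}
C.~Jockusch, \emph{Ramsey's theorem and recursion theory}, The Journal of Symbolic Logic \textbf{37} (1972), 268--280.

\bibitem{marcone}
A.~Marcone, \emph{WQO and BQO theory in subsystems of second order arithmetic}, Reverse Mathematics 2001 (S.~Simpson, ed.), Lecture Notes in Logic, vol.~21, 2005, pp.~303--330.

\bibitem{marcone-montalban}
A.~Marcone and A.~Montalb\'an, \emph{The Veblen functions for computability theorists}, The Journal of Symbolic Logic \textbf{76} (2011), 575--602.

\bibitem{marcone-shore}
A.~Marcone and R.~Shore, \emph{The maximal linear extension theorem in second order arithmetic}, Archive for Mathematical Logic \textbf{50} (2011), 543--564.

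\bibitem{mcaloon}
K.~McAloon, \emph{Paris--Harrington incompleteness and progressions of theories}, Recursion Theory, Proceedings of Symposia in Pure Mathematics, vol.~42, American Mathematical Society, 1985, pp.~447--460.

\bibitem{nash-williams}
C.~Nash-Williams, \emph{On better-quasi-ordering transfinite sequences}, Proceedings of the Cambridge Philosophical Society \textbf{64} (1968), 273--290.

\bibitem{pakhomov-solda}
F.~Pakhomov and G.~Sold\`a, \emph{Generalized Higman's theorem and iterated ideals}, 2025, arXiv:2512.07685.

\bibitem{simpson}
S.~Simpson, \emph{Subsystems of second order arithmetic}, second ed., Perspectives in Logic, Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
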